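\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conventions}[thm]{Conventions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\ECH}{\operatorname{ECH}}
\newcommand{\HM}{\widehat{\operatorname{HM}}}
\newcommand{\CM}{\widehat{\operatorname{CM}}}
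\newcommand{\std}{\mathrm{std}}
\newcommand{\calg}{c^{\mathrm{alg}}}
\newcommand{\cech}{c^{\mathrm{ECH}}}

\begin{document}

\title{ECH Capacities, Rational Surfaces And The Weitzenb\"ock Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth rational surface with an ample $\R$-divisor $A$ and a symplectic form dual to $A$. Chaidez and Wormleighton proved that a star-shaped domain $X\subset\R^4$ can embed symplectically into $Y$ only if
\[\cech_k(X)\le\calg_k(Y,A)\quad\text{for all }k.\]
Their proof rests on the filtered ECH maps of non-exact symplectic cobordisms. We give a simpler proof, in which these maps are replaced by one inequality for the Chern--Simons--Dirac functional on $\partial X$. The inequality follows from the Weitzenb\"ock formula by completing two squares. It needs neither holomorphic curves nor pointwise estimates for the Seiberg--Witten equations.
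\end{abstract}

\maketitle

\section{Introduction}

When does one symplectic manifold embed into another of the same dimension? Gromov's non-squeezing theorem \cite{gr} showed that volume is far from the only obstruction. Further obstructions are usually packaged as \emph{symplectic capacities}, which are numbers that cannot decrease under a symplectic embedding. In dimension four, some of the strongest are the \emph{ECH capacities} $\cech_k$ of Hutchings \cite{hq}. They are read off from the embedded contact homology (ECH) of the boundary of a domain. Here we consider the obstructions that they give when the target is closed.

\subsection{ECH capacities and algebraic geometry}

Wormleighton \cite{wo} found that the ECH capacities of a rational convex toric domain solve an optimization problem for divisors on a toric surface. The same problem can be posed on any rational surface.

\begin{definition}
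Let $Y$ be a smooth rational projective surface with an ample $\R$-divisor $A$. Its \emph{$k$th algebraic capacity} is
\[\calg_k(Y,A):=\inf\{D\cdot A \;:\; D\text{ is a nef $\Z$-divisor and }\chi(D)\ge k+\chi(\mathcal O_Y)\}.\]
\end{definition}

Chaidez and Wormleighton \cite{cw} showed that $\calg_k(Y,A)$ bounds the ECH capacities of every star-shaped domain $X$ in $Y$. This does not follow from monotonicity, because the ECH capacities of a closed manifold are infinite (Beiner \cite{be}, and Chen \cite{ch} for rational symplectic forms). Hutchings's elementary capacities \cite{ha} satisfy a bound of the same kind. However, they are only known to be less than or equal to $\cech_k$, and equality for star-shaped domains is conjectural \cite{sh}.

The proof in \cite{cw} regards the complement $N$ of $X$ as a symplectic cap and applies its filtered ECH cobordism map. A cap is never exact, so the maps of Hutchings--Taubes \cite{ht} are not available, and \cite{cw} uses their extension to strong cobordisms from the unpublished notes \cite{hf}. Nearly all of the difficulty lies in that extension. It obtains the action bound by making Seiberg--Witten solutions on the completed cap converge to broken holomorphic curves.

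\subsection{Geometric explanation}

This subsection is only motivation. If $\Sigma\subset Y$ is a holomorphic curve in a class $D$, then Stokes' theorem gives
\[\text{action}(\Sigma\cap\partial X)=\omega\cdot D-\text{area}(\Sigma\cap N)\le\omega\cdot D.\]
The hard part is to assemble such curves into an ECH cycle. In monopole Floer theory, on the other hand, the cap defines a cocycle from the start. Moreover, the ECH capacities can be recovered from the Chern--Simons--Dirac functional $\cF_r$ on $\partial X$ as Taubes' parameter $r$ tends to infinity, with $-\cF_r/2\pi r$ playing the role of the action. So we can stay in gauge theory, provided that the inequality above has an analogue for $\cF_r$. It does, and the Weitzenb\"ock formula takes the place of Stokes' theorem.

\subsection{Main results}

By a \emph{star-shaped domain} we mean a domain $X\subset\R^4$ with a point that is joined to every point of $X$ by a segment in $X$. As in \cite{cw}, its boundary need not be smooth. We reprove the main theorem of \cite{cw}.

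\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $Y$ be a smooth rational projective surface, $A$ an ample $\R$-divisor and $\omega$ a symplectic form Poincar\'e dual to $A$. If a star-shaped domain $X$ embeds symplectically into $(Y,\omega)$, then for every $k$
\[\cech_k(X)\le\calg_k(Y,A).\]
\end{thm}

The new ingredient is Proposition \ref{prop:action}. It says that an approximate Seiberg--Witten solution on the compact manifold $N$, in the spin-c structure labelled by $D$, has boundary values satisfying
\begin{equation}\label{eq:intro}
-\frac{\cF_r}{2\pi r}\le\omega\cdot D+o(1)\qquad\text{as }r\to\infty.
\end{equation}
Its proof uses only integration by parts and the Cauchy--Schwarz inequality.

\begin{remark}[Inputs]
Apart from basic properties of ECH capacities, we quote three things: classical facts about closed Seiberg--Witten invariants, the max-min formula for $\cech_k$ from \cite{cghr}, and the gluing theory of \cite{km}. The max-min formula depends on Taubes' isomorphism between ECH and monopole Floer cohomology, as does the proof in \cite{cw}, but it involves $\partial X$ alone. The gluing theory is topological and ignores actions. None of these inputs relates actions on $\partial X$ to areas in $Y$; that is done by \eqref{eq:intro}. We do not use non-exact ECH cobordism maps, the equality of Seiberg--Witten and Gromov invariants, or any compactness theorem for four-dimensional solutions as $r\to\infty$.
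\end{remark}

\begin{remark}[Earlier ideas]
The plan of pairing the cap with a non-zero Seiberg--Witten invariant is that of \cite{cw}, following \cite{hf}, and Theorem \ref{thm:bound} is a case of the estimate in \cite[\S2.6]{cw}. Our equations on the cap are modelled on \cite{ht}. Bounding symplectic areas by the Weitzenb\"ock formula is due to Taubes \cite{t1,t2} on closed manifolds; see \cite{km2} for conical ends and \cite[\S4.5]{km} for the boundary terms. Shibata \cite{sh} uses a related estimate on closed manifolds to bound his Abelian--Higgs capacities. The square in Lemma \ref{lem:Q} is the ground state substitution familiar from Hardy inequalities.
\end{remark}

\subsection{Future directions}

The proof of \eqref{eq:intro} makes little use of the topology of $\partial X$, which suggests the following.

\begin{question}
Can the same method prove the filtration inequality for ECH spectral invariants under an arbitrary strong symplectic cobordism?
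\end{question}

\subsection*{Outline}

In {\bf \S\ref{sec:prelim}} we fix notation and state the results that we quote. In {\bf \S\ref{sec:action}} we prove \eqref{eq:intro} and deduce a bound on the ECH capacities. In {\bf \S\ref{sec:alg}} we apply this bound to nef divisors and prove Theorem \ref{thm:intro}.

\section{ECH capacities and Seiberg--Witten theory}\label{sec:prelim}

We recall Seiberg--Witten invariants (\S\ref{subsec:sw}), the max-min formula for ECH capacities (\S\ref{subsec:ech}) and the cocycle of a cap (\S\ref{subsec:cap}).

\begin{conventions}
In \S\ref{sec:prelim} and \S\ref{sec:action}, $(Y,\omega)$ is a closed connected symplectic $4$-manifold with $b_1=0$ and $b^+=1$. Floer groups and Seiberg--Witten invariants have $\Z/2$ coefficients. We identify classes with their Poincar\'e duals. Imaginary forms carry the positive inner product $\langle i\alpha,i\beta\rangle=\langle\alpha,\beta\rangle$.
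\end{conventions}

\subsection{Seiberg--Witten invariants}\label{subsec:sw}

Let $\fs_\omega$ be the canonical spin-c structure, with positive spinor bundle $S^+=\C\oplus K^{-1}$. Fix a metric and a reference spin-c connection on $\fs_\omega$. Given $D\in H^2(Y;\Z)$, let $E$ be a Hermitian line bundle with $c_1(E)=D$. A \emph{configuration} $(a,\psi)$ is a unitary connection $a$ on $E$ and a section $\psi$ of $S^+\otimes E$. We write $\nabla_a$ and $\cD_a$ for the coupled covariant derivative and Dirac operator. Define $q(\psi)\in i\Lambda^+$ by
\begin{equation}\label{eq:q}
\langle\nu,q(\psi)\rangle=\langle\cl(\nu)\psi,\psi\rangle\quad\text{for all }\nu\in i\Lambda^+.
\end{equation}
Then $|q(\psi)|=\sqrt2\,|\psi|^2$. For $r>0$ and an imaginary self-dual form $\eta$, the Seiberg--Witten equations are
\begin{equation}\label{eq:sw}
\cD_a\psi=0,\qquad F_a^+=\tfrac r2\,q(\psi)+\eta.
\end{equation}
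The moduli space has expected dimension $I(D):=D\cdot(D-K)$. Let $\omega_g$ be a self-dual harmonic form with $\omega_g\cdot\omega>0$. We write $\SW(D)\in\Z/2$ for the invariant in the \emph{symplectic chamber}
\begin{equation}\label{eq:chamber}
\int_Y i\eta\wedge\omega_g>2\pi\,\omega_g\cdot D.
\end{equation}
The function $\SW$ depends on $\omega$ only through $\fs_\omega$ and the component of the positive cone containing $[\omega]$.

\begin{thm}\label{thm:closed} The following hold.
\begin{itemize}
\item[(a)] (Wall crossing \cite{km1,ll}) If $I(D)\ge0$, then $\SW(D)+\SW(K-D)=1$.
\item[(b)] (Taubes \cite{t2}) If $\SW(D)\ne0$, then $\omega\cdot D\ge0$.
\item[(c)] (\cite[Cor.~A]{sa}) Cohomologous symplectic forms have the same canonical spin-c structure.
\end{itemize}
\end{thm}

In (a) we have used charge conjugation to write the invariant of $D$ in the opposite chamber as $\SW(K-D)$.

\subsection{ECH capacities as max-min values}\label{subsec:ech}

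Call a star-shaped domain $X$ \emph{nice} if it is compact, its boundary $Z$ is smooth and transverse to the radial vector field, and the standard Liouville form $\lambda_{\std}$ restricts to a nondegenerate contact form on $Z$. The group $\ECH(Z)$ has a basis $\zeta_0,\zeta_1,\dots$ with
\[|\zeta_j|=2j,\qquad\zeta_0=[\emptyset],\qquad U\zeta_{j+1}=\zeta_j.\]
The capacity $\cech_j(X)$ is the infimal action of a cycle representing $\zeta_j$, and it is nondecreasing in $j$ \cite{hq,hl}. Taubes' isomorphism $\ECH_*(Z)\simeq\HM{}^{-*}(Z)$ commutes with $U$ \cite{t3}, and we use it to regard $\zeta_j$ as a class in monopole Floer cohomology.

We follow the conventions of \cite[\S2]{cghr}, for the contact form $\lambda:=2\lambda_{\std}|_Z$. A generic complex structure on $\xi=\ker\lambda$ determines a metric on $Z$ with $|\lambda|=1$ and $d\lambda=2{*\lambda}$. The spinor bundle is $\C\oplus\xi$, and its section $\psi_Z=(1,0)$ satisfies $\cl(\lambda)\psi_Z=i\psi_Z$. The reference connection is the one whose Dirac operator annihilates $\psi_Z$. Adding an imaginary $1$-form $a$ to it gives a Dirac operator $\cD^Z_a$. Set
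\[\cs(a)=-\int_Z a\wedge da,\qquad\cE(a)=i\int_Z\lambda\wedge da,\qquad e_\mu(a)=i\int_Z da\wedge\mu,\]
where $\mu$ is a fixed small generic $1$-form. The perturbed Chern--Simons--Dirac functional is
\begin{equation}\label{eq:F}
\cF_r(a,\psi)=\tfrac12\cs(a)+e_\mu(a)+r\Big(\int_Z\langle\cD^Z_a\psi,\psi\rangle-\tfrac12\cE(a)\Big).
\end{equation}
For $r$ outside a discrete set, which we always avoid, it defines a cochain complex $\CM{}^*_r$ computing $\HM{}^*(Z)$.

\begin{thm}[Cristofaro-Gardiner--Hutchings--Ramos \cite{cghr}]\label{thm:maxmin}
Fix $j\ge0$. For large $r$, every generator of $\CM{}^*_r$ in the grading of $\zeta_j$ is an irreducible critical point of $\cF_r$. Moreover,
\[\lim_{r\to\infty}\ \frac1r\ \max_{[\Phi]=\zeta_j}\ \min_{\fc\in\Phi}\ \cF_r(\fc)=-2\pi\,\cech_j(X).\]
Here $\Phi$ runs over the cocycles in that grading which represent $\zeta_j$, and $\fc$ runs over the terms of $\Phi$.
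\end{thm}

The first claim is in \cite[\S2.4]{cghr}. By \cite[Lem.~2.5 and Prop.~2.6]{cghr}, the max-min is continuous and piecewise smooth in $r$, and its derivative tends to $-\pi$ times the spectral invariant of $\zeta_j$ for $\lambda$. That invariant is $2\cech_j(X)$, which gives the formula.

\subsection{The cocycle of a cap}\label{subsec:cap}

Now suppose that a neighborhood of the nice domain $X$ is symplectically embedded in $Y$. Let
\[N=Y\setminus X^\circ\qquad\text{and}\qquad\widehat N=Y\setminus\{0\},\]
so that $\partial N=-Z$. For some $\delta>0$, the map $(s,z)\mapsto e^sz$ identifies $(-\infty,\delta]\times Z$ with the end of $\widehat N$. There we have
\[\omega=\tfrac12d(e^{2s}\lambda)=e^{2s}(ds\wedge\lambda+{*\lambda}).\]
The product metric on the end equals $e^{-2s}\omega(\cdot,J\cdot)$ for a compatible $J$. Extending $J$ and the conformal factor gives a metric on $\widehat N$ for which $\omega$ is self-dual. We also extend the reference connection from the end to $\widehat N$. Scaling the section $(1,0)$ of $S^+$ gives a nowhere zero spinor $\psi_0$ with
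\begin{equation}\label{eq:psi0}
q(\psi_0)=i\omega\qquad\text{and}\qquad\psi_0|_Z=\psi_Z.
\end{equation}

Fix $D$ and trivialize $E$ over $X$. On the end, the downward gradient flow equation of $\cF_r$ is \eqref{eq:sw} with $\eta=-\frac{ir}2e^{-2s}\omega+i(d\mu)^+$. Choose a cutoff function $\beta$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $r>1/\delta$ we extend this perturbation over $\widehat N$ by
\[\eta_r=-\tfrac{ir}2\,\omega+\beta(rs)\Big(\tfrac{ir}2(1-e^{-2s})\,\omega+i(d\mu)^+\Big).\]
Since $0\le r(1-e^{-2s})\le2$ for $0\le s\le1/r$, there is a constant $C$ independent of $r$ with
\begin{equation}\label{eq:eta}
|\eta_r+\tfrac{ir}2\,\omega|\le C\quad\text{on }N.
\end{equation}

For $T\ge0$, form a closed manifold $Y_T$ by cutting the end at $s=-T$ and gluing in a copy of $X$. Give this copy a fixed metric that is a product near $Z$ and makes $\omega$ self-dual. Extend $\eta_r$ over it as the sum of $-\frac{ir}2h\omega$, for a fixed function $h>0$, and a form independent of $r$. The dilation $X\to e^{-T}X$ identifies $Y_T$ with $Y$, and then $\omega$ is self-dual on all of $Y_T$.

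Transversality requires small abstract perturbations \cite[\S\S10, 11, 24]{km}. For each $r$, they can be chosen with the following properties.
\begin{itemize}
\item[(P1)] On $(-\infty,0]\times Z$, a solution is a downward gradient flow line of $\cF_r+f$, where $|f|\le1$.
\item[(P2)] The extra terms in \eqref{eq:sw} are supported where the metric is a product. On each slice $\{s\}\times Z$ their $L^2$ norm is at most $m(1+\|\psi\|_{L^2(Z)})$, where $m\le1$ may be taken as small as we like.
\end{itemize}
Indeed, $f$ is a small combination of cylinder functions, each of which is bounded, and the estimate in (P2) is one of the tameness conditions.

For a generator $\fc$ of $\CM{}^*_r$, let $\mathcal M_0(\fc)$ be the zero-dimensional moduli space of perturbed solutions on $\widehat N$ that converge to $\fc$ as $s\to-\infty$. Let $1$ denote the generator of the $\Z/2[U]$-module $\HM_*(Z)$. It is the relative invariant of the ball, and it is dual to $\zeta_0$.

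\begin{thm}[Kronheimer--Mrowka {\cite[\S\S24--27]{km}}]\label{thm:gluing}
Suppose that $I(D)=2d\ge0$ and that there are no reducible solutions on $\widehat N$ or on any $Y_T$. Then
\[\Phi_r:=\sum_\fc\#\mathcal M_0(\fc)\cdot\fc\]
is a homogeneous cocycle in $\CM{}^*_r$, and $\langle U^d[\Phi_r],1\rangle$ is the Seiberg--Witten invariant of $\fs_\omega+D$ in the chamber determined by the $Y_T$.
\end{thm}

This is the usual formula for a closed invariant as a pairing of relative invariants, obtained by letting $T\to\infty$. In \cite[\S\S27.3--27.4]{km} the reducibles are excluded by assuming $b^+\ge2$, and that is the only role of the assumption. We exclude them directly in Lemma \ref{lem:red}. See \cite{ge} for the same neck stretching with $b^+=1$ allowed.

\section{The action inequality}\label{sec:action}

We now prove \eqref{eq:intro} (\S\ref{subsec:weitz}--\ref{subsec:squares}) and apply it to the cocycle $\Phi_r$ (\S\ref{subsec:bound}). Norms and inner products of fields are those of $L^2(N)$ unless they appear under an integral or are stated to be pointwise. The functionals of \S\ref{subsec:ech} are evaluated on restrictions to $Z$. Constants never depend on $r$ or on the configuration.

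\subsection{The Weitzenb\"ock formula}\label{subsec:weitz}

For the reference connection, write $\cD^*\cD=\nabla^*\nabla+\cR$, where $\cR$ is a Hermitian endomorphism of $S^+$. For a configuration $(a,\psi)$ on $N$, set
\[Q(a,\psi)=\|\nabla_a\psi\|^2+\int_N\langle\cR\psi,\psi\rangle\qquad\text{and}\qquad u=q(\psi)-i\omega.\]

\begin{lemma}\label{lem:identities}
Every configuration on $N$ satisfies
\begin{align}
\int_Z\langle\cD^Z_a\psi,\psi\rangle-\tfrac12\cE(a)&=-2\pi\,\omega\cdot D+Q(a,\psi)+\langle F_a^+,u\rangle-\|\cD_a\psi\|^2,\label{eq:id1}\\
\tfrac12\cs(a)&=2\pi^2D\cdot D+\tfrac12\|F_a\|^2-\|F_a^+\|^2.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Coupling to $a$ adds $\cl(F_a^+)$ to $\cR$. The metric is a product near $\partial N=-Z$, so integration by parts (see \cite[\S4.5]{km}) and \eqref{eq:q} give
\begin{equation}\label{eq:weitz}
\|\cD_a\psi\|^2=Q(a,\psi)+\langle F_a^+,q(\psi)\rangle-\int_Z\langle\cD^Z_a\psi,\psi\rangle.
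\end{equation}
Extend $a$ arbitrarily over $X$, where $E$ is trivial and $\omega=d\lambda_{\std}$. By Stokes' theorem,
\[\int_XiF_a\wedge\omega=\tfrac12\cE(a)\qquad\text{and}\qquad\int_XF_a\wedge F_a=-\cs(a).\]
The same integrals over $Y$ equal $2\pi\,\omega\cdot D$ and $-4\pi^2D\cdot D$. Since $\omega$ is self-dual and $F_a$ is imaginary, it follows that
\begin{align*}
\langle F_a^+,i\omega\rangle&=-\int_NiF_a\wedge\omega=\tfrac12\cE(a)-2\pi\,\omega\cdot D,\\
2\|F_a^+\|^2-\|F_a\|^2&=-\int_NF_a\wedge F_a=4\pi^2D\cdot D-\cs(a).
\end{align*}
The second line is \eqref{eq:id2}. Substituting the first line and $q(\psi)=u+i\omega$ into \eqref{eq:weitz} gives \eqref{eq:id1}.
\end{proof}

\subsection{Completing two squares}\label{subsec:squares}

The term $Q$ has no sign, since $\cR$ is arbitrary. The first square shows that it is almost non-negative when $u$ is small.

\begin{lemma}\label{lem:Q}
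For each $\epsilon>0$ there is a constant $C_\epsilon$ such that every configuration on $N$ satisfies
\[Q(a,\psi)\ge-\epsilon-C_\epsilon\|u\|.\]
\end{lemma}

\begin{proof}
\emph{The spinor $\psi_0$.} Let $b$ be the imaginary $1$-form on $N$ for which the pointwise product $\langle\nabla_b\psi_0,\psi_0\rangle$ is real. It exists because $\psi_0$ has no zeros. We apply \eqref{eq:id1} to the configuration $(b,\psi_0)$ on the trivial bundle. Here the class $D$ is zero, and $u=0$ by \eqref{eq:psi0}. The left side of \eqref{eq:id1} also vanishes, because
\[\int_Z\langle\cD^Z_b\psi_Z,\psi_Z\rangle=\int_Z\langle\cl(b)\psi_Z,\psi_Z\rangle=i\int_Zb\wedge{*\lambda}=\tfrac12\cE(b).\]
Therefore
\begin{equation}\label{eq:ground}
Q(b,\psi_0)=\|\cD_b\psi_0\|^2\ge0.
\end{equation}

\emph{The square.} In the splitting $S^+=\C\oplus K^{-1}$, write $\nabla_b\psi_0=|\psi_0|\,(x,y)$. The $1$-form $x$ is real, so
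\[H_0=\begin{pmatrix}x&\bar y\\y&0\end{pmatrix}\]
is a $1$-form with values in Hermitian endomorphisms of $S^+$, and $H_0\psi_0=\nabla_b\psi_0$. Multiplying $H_0$ by a cutoff function gives a Hermitian-valued $1$-form $H$ that vanishes near $\partial N$ and satisfies
\begin{equation}\label{eq:H}
\|\nabla_b\psi_0-H\psi_0\|^2\le\epsilon.
\end{equation}
In a local orthonormal frame, set $P=\cR-\sum_j\big((\nabla_jH)_j+H_j^2\big)$. This Hermitian endomorphism does not depend on $E$ or $a$, since twisting does not change the connection on $\operatorname{End}(S^+)$. Because $H$ is Hermitian, we have pointwise
\[\operatorname{div}\langle H\psi,\psi\rangle=\sum_j\langle(\nabla_jH)_j\psi,\psi\rangle+2\operatorname{Re}\langle\nabla_a\psi,H\psi\rangle.\]
The left side integrates to zero. So for every configuration, on any line bundle,
\begin{equation}\label{eq:square}
Q(a,\psi)=\|\nabla_a\psi-H\psi\|^2+\int_N\langle P\psi,\psi\rangle.
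\end{equation}

\emph{Comparison.} Applying \eqref{eq:square} to $(b,\psi_0)$, and using \eqref{eq:ground} and \eqref{eq:H}, gives $\int_N\langle P\psi_0,\psi_0\rangle\ge-\epsilon$. Now write $P=p+\cl(\nu)$, with $p$ a real function and $\nu$ an imaginary self-dual form. Pointwise,
\[\langle P\psi,\psi\rangle=\tfrac p{\sqrt2}\,|q(\psi)|+\langle\nu,q(\psi)\rangle\]
is a Lipschitz function of $q(\psi)$. Since $u=q(\psi)-q(\psi_0)$, we conclude from \eqref{eq:square} that
\[Q(a,\psi)\ge\int_N\langle P\psi,\psi\rangle\ge\int_N\langle P\psi_0,\psi_0\rangle-C_\epsilon\|u\|\ge-\epsilon-C_\epsilon\|u\|.\qedhere\]
\end{proof}

The second square produces a term that absorbs the error $C_\epsilon\|u\|$.

\begin{prop}[Action Inequality]\label{prop:action}
Given $\epsilon,M>0$, there is a constant $C$ with the following property. If $r\ge1$ and a configuration on $N$ satisfies
\begin{equation}\label{eq:approx}
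r\|\cD_a\psi\|^2+\|F_a^+-\tfrac r2u\|^2\le M(1+\|\psi\|^2),
\end{equation}
then
\[\cF_r(a,\psi)\ge-r\,(2\pi\,\omega\cdot D+\epsilon)-C.\]
\end{prop}

\begin{proof}
Substitute \eqref{eq:id1} and \eqref{eq:id2} into \eqref{eq:F}, and use
\[r\langle F_a^+,u\rangle-\|F_a^+\|^2=\tfrac{r^2}4\|u\|^2-\|F_a^+-\tfrac r2u\|^2.\]
The result is the identity
\begin{align*}
\cF_r(a,\psi)+2\pi r\,\omega\cdot D={}&r\,Q(a,\psi)+\tfrac{r^2}4\|u\|^2+\Big(2\pi^2D\cdot D+\tfrac12\|F_a\|^2+e_\mu(a)\Big)\\
&-\Big(r\|\cD_a\psi\|^2+\|F_a^+-\tfrac r2u\|^2\Big).
\end{align*}
Extend $\mu$ over $N$. Stokes' theorem gives $|e_\mu(a)|\le\|F_a\|\,\|d\mu\|$, so the first bracket is bounded below by a constant. Since $\sqrt2|\psi|^2\le|\omega|+|u|$ pointwise, \eqref{eq:approx} bounds the second bracket above by a constant times $1+\|u\|$. With Lemma \ref{lem:Q} and $r\ge1$, we obtain a constant $C'$ such that
\[\cF_r(a,\psi)+2\pi r\,\omega\cdot D\ge-\epsilon r+\tfrac14(r\|u\|)^2-C'r\|u\|-C'\ge-\epsilon r-(C')^2-C'.\qedhere\]
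\end{proof}

\subsection{Bounding the ECH capacities}\label{subsec:bound}

We first check the hypothesis of Theorem \ref{thm:gluing}.

\begin{lemma}\label{lem:red}
For large $r$, there are no reducible solutions on $\widehat N$ or on any $Y_T$, and every $Y_T$ lies in the symplectic chamber.
\end{lemma}

\begin{proof}
On each of these manifolds $\omega$ is closed and self-dual. The form $i\eta_r$ is the sum of a uniformly bounded form and $\frac r2$ times a positive multiple of $\omega$, and that multiple is $\omega$ itself on $N$. Since $|\omega|=\sqrt2e^{2s}$ on the cylinder, the integral of $|\omega|$ is bounded independently of $T$. Hence
\[\int i\eta_r\wedge\omega\ge\frac r2\int_N\omega\wedge\omega-C\]
for a constant $C$ independent of $r$ and $T$. For large $r$, this gives \eqref{eq:chamber} with $\omega_g=\omega$.

If $(a,0)$ is a solution, then $F_a^+=\eta_r$ up to the abstract perturbation. By (P2) and the decay of $\omega$, that perturbation changes the integral above by a uniformly bounded amount. On the other hand, $\int iF_a\wedge\omega=2\pi\,\omega\cdot D$. This holds on $\widehat N$ as well as on $Y_T$, since the boundary term $\frac12e^{2s}\cE(a|_{\{s\}\times Z})$ tends to zero as $s\to-\infty$. For large $r$ this is a contradiction.
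\end{proof}

\begin{thm}\label{thm:bound}
Let $X$ be a nice star-shaped domain with a neighborhood that embeds symplectically into $(Y,\omega)$. If $I(D)=2d\ge0$ and $\SW(D)=1$, then
\[\cech_d(X)\le\omega\cdot D.\]
\end{thm}

\begin{proof}
Fix $\epsilon>0$ and let $r$ be large. Lemma \ref{lem:red} and Theorem \ref{thm:gluing} give $\langle U^d[\Phi_r],1\rangle=1$. Since $\Phi_r$ is homogeneous, it represents $\zeta_d$.

Let $\fc$ be a term of $\Phi_r$. Then some perturbed solution $(a,\psi)$ on $\widehat N$ converges to $\fc$. By \eqref{eq:eta} and (P2), with $m$ chosen small in terms of $r$, its restriction to $N$ satisfies \eqref{eq:approx} with $M$ independent of $r$. By (P1), $\cF_r+f$ is nonincreasing in $s$ on $(-\infty,0]$. So Proposition \ref{prop:action} gives
\[\cF_r(\fc)\ge\cF_r\big((a,\psi)|_Z\big)-2\ge-r\,(2\pi\,\omega\cdot D+\epsilon)-C-2.\]
This holds for every term of one cocycle representing $\zeta_d$, so it also bounds the max-min in Theorem \ref{thm:maxmin} from below. Dividing by $r$ and letting $r\to\infty$, we find
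\[-2\pi\,\cech_d(X)\ge-2\pi\,\omega\cdot D-\epsilon.\]
Finally, let $\epsilon\to0$.
\end{proof}

\section{Algebraic capacities}\label{sec:alg}

In this section, $Y$ is a smooth rational projective surface, $A$ is an ample $\R$-divisor and $\omega$ is a symplectic form dual to $A$. Then $b_1(Y)=0$ and $b^+(Y)=1$. The class $A$ contains a K\"ahler form, so Theorem \ref{thm:closed}(c) shows that $\fs_\omega$ is the spin-c structure of the complex surface. In particular, $K$ is the canonical class of $Y$.

\subsection{Nef divisors}

The following is well known; compare \cite[\S2.4]{cw}.

\begin{lemma}\label{lem:nef}
If $D$ is a nef $\Z$-divisor with $I(D)\ge0$, then $\SW(D)=1$.
\end{lemma}

\begin{proof}
There is a birational morphism from $Y$ to $\mathbb P^2$ or to a Hirzebruch surface. Pulling back a line or a fiber gives a nef class $B$ with $K\cdot B<0$. For large $t$, the ample class $A'=A+tB$ satisfies $K\cdot A'<0$. Since $D$ is nef, $(K-D)\cdot A'<0$.

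A K\"ahler form in the class $A'$ has the same spin-c structure as $\omega$ and lies in the same component of the positive cone. It therefore defines the same function $\SW$. Applying Theorem \ref{thm:closed}(b) to this form gives $\SW(K-D)=0$, and so $\SW(D)=1$ by Theorem \ref{thm:closed}(a).
\end{proof}

\subsection{Proof of the main theorem}

It remains to treat domains that are not nice. In general, $\cech_k(X)$ is the supremum of the capacities of the Liouville domains embedded in the interior of $X$ \cite{hq}. A symplectic embedding of $X$ is an injective map $\varphi$, smooth on a neighborhood of $X$, with $\varphi^*\omega=\omega_{\std}$ at each point of $X$.

\begin{lemma}\label{lem:nice}
Suppose that a domain $X$, star-shaped about $0$, embeds symplectically into $Y$. Then each compact set $X_0\subset X$ lies in the interior of a nice domain $X'$ with a neighborhood that embeds symplectically into $Y$.
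\end{lemma}

\begin{proof}
The cone $X_1=\bigcup_{0\le t\le1}tX_0$ is a compact star-shaped subset of $X$, and its small metric neighborhoods are star-shaped too. The closed form $\varphi^*\omega-\omega_{\std}$ vanishes at each point of $X_1$, and hence so does its radial primitive. By Moser's argument we can correct $\varphi$, without changing it on $X_1$, so that it is symplectic near $X_1$. It is then an embedding on an open metric neighborhood $V$ of $X_1$.

The radial function of $X_1$ is upper semicontinuous. The radial function of $V$ is lower semicontinuous and strictly larger. A generic smooth function strictly between the two is the radial function of the required domain $X'$.
\end{proof}

\begin{thm}\label{thm:main}
If a star-shaped domain $X$ embeds symplectically into $(Y,\omega)$, then for every $k$
\[\cech_k(X)\le\calg_k(Y,A).\]
\end{thm}

\begin{proof}
Let $D$ be a nef $\Z$-divisor with $\chi(D)\ge k+\chi(\mathcal O_Y)$. By Riemann--Roch, $d:=I(D)/2$ is at least $k$, and so $\SW(D)=1$ by Lemma \ref{lem:nef}. Translate $X$ to be star-shaped about $0$. Let $X_0$ be a Liouville domain in the interior of $X$, and choose $X'$ as in Lemma \ref{lem:nice}. Monotonicity and Theorem \ref{thm:bound} give
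\[\cech_k(X_0)\le\cech_k(X')\le\cech_d(X')\le D\cdot A.\]
Now take the supremum over $X_0$ and the infimum over $D$.
\end{proof}

\end{document}
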